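\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Osc}{Osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{lemma}[stat]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[stat]{Remark}
\numberwithin{equation}{section}

\title{\bf Dense blowup by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dense blowup theorem of Chen, Huang,
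Khoshnevisan, and Kim: For suitable Gaussian noises $\eta$, the random field
solution of
\[
  \partial_t u=\tfrac12\Delta u+\sigma(u)\eta
  \qquad\text{on $(0\,,\infty)\times\R^3$}
\]
almost surely has infinite oscillation at any given point at which it does not
vanish. We show that the supremum and the infimum of $u(t)$ over a ball can be
finite only by being zeros of $\sigma$. The proof uses Girsanov's theorem and
one variance computation, and it applies in every spatial dimension $d\ge2$.\\

\noindent{\it Keywords.} Stochastic heat equation, unbounded oscillation,
Girsanov's theorem.\\
\noindent{\it AMS 2020 subject classification.}
Primary 60H15; Secondary 35R60, 60G17.
\end{abstract}

\section{Introduction}

Let $\sigma:\R\to\R$ be bounded and Lipschitz continuous. We write
$K:=\sup|\sigma|$, and $L$ for the Lipschitz constant of $\sigma$. This note
concerns the equation
\begin{equation}\label{SHE}
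  \partial_t u=\tfrac12\Delta u+\sigma(u)\eta
  \quad\text{on $(0\,,\infty)\times\R^d$},\qquad u(0)\equiv1,
\end{equation}
in which $\eta$ is a centered Gaussian noise whose covariance is
\[
  \Cov[\eta(t\,,x)\,,\eta(s\,,y)]=\delta_0(t-s)f(x-y).
\]
Here $f:\R^d\to\R_+$ is a \emph{correlation function}. For us this will mean
that $f$ is integrable and that
$\widehat f(\zeta):=\int\e^{ix\cdot\zeta}f(x)\,\d x\ge0$ for all
$\zeta\in\R^d$. The equation is well posed in the following sense.

\begin{theorem}[Dalang \cite{Dalang}]\label{th:Dalang}
Under the condition
\begin{equation}\label{cond:Dalang}
  \int_{\R^d}\frac{\widehat f(\zeta)}{1+\|\zeta\|^2}\,\d\zeta<\infty,
\end{equation}
equation \eqref{SHE} has, up to modification, exactly one random field solution
whose moments are bounded on $[0\,,T]\times\R^d$ for each $T>0$.
\end{theorem}

Chen, Huang, Khoshnevisan, and Kim \cite{CHKK} found that this solution need not
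be locally bounded. Let $B(x\,,r)$ be the open ball with center $x$ and radius
$r$, and put
\[
  \Osc_\psi(x):=\lim_{r\downarrow0}\ \sup_{y,z\in B(x,r)}|\psi(y)-\psi(z)|.
\]
Their two main results \cite[Theorems 2 and 3]{CHKK} are contained in the case
$d=3$ of the next statement. [Numbered references to \cite{CHKK} follow its
arXiv version of February 2017.]

\begin{theorem}\label{th:main}
For every $d\ge2$ there is a correlation function $f$ that satisfies
\eqref{cond:Dalang} and for which the following hold, for all bounded Lipschitz
$\sigma$ and all $(t\,,x)\in(0\,,\infty)\times\R^d$:
\begin{enumerate}
\item[\rm(i)] If $\sigma^{-1}\{0\}=\{0\}$, then
  $\P\{\Osc_{u(t)}(x)=\infty\mid u(t\,,x)\ne0\}=1$.
\item[\rm(ii)] If $\sigma$ has no zeros, then $\P\{\Osc_{u(t)}(x)=\infty\}=1$.
\end{enumerate}
\end{theorem}

Earlier examples of such irregularity involve additive noise \cite{FK} or stable
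noise \cite{MP}. The only previous argument for Theorem \ref{th:main} that we
know of is the original one, for $d=3$. It builds $f$ from a subordinator, bounds
all moments of the space and time increments of $u$, compares the spatial
increments with those of a Gaussian field, and estimates the maximum of that
field by metric entropy and concentration. See \cite{FKM,QTWX} for other uses of
that method of local linearization. The proof below needs no modulus of
continuity, no moment of order above two, and no theory of Gaussian suprema. It
also covers $d=2$, where \cite{CHKK} reports that no example was known.

Let $p_r(x):=(2\pi r)^{-d/2}\exp\{-\|x\|^2/(2r)\}$, and define
\begin{equation}\label{V}
  V(h):=\int_0^h(p_{2r}*f)(0)\,\d r
  =\frac1{(2\pi)^d}\int_{\R^d}
  \frac{1-\e^{-h\|\zeta\|^2}}{\|\zeta\|^2}\,\widehat f(\zeta)\,\d\zeta.
\end{equation}
Condition \eqref{cond:Dalang} is equivalent to $V(1)<\infty$, and in that case
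$V$ is finite and continuous on $\R_+$, with $V(0)=0$. We will derive Theorem
\ref{th:main} from the following.

\begin{theorem}\label{th:sup}
Suppose that the correlation function $f$ satisfies \eqref{cond:Dalang} and
\begin{equation}\label{cond:rough}
  \limsup_{h\downarrow0}V(h)\log(1/h)>0.
\end{equation}
Let $t>0$, and let $D$ be a countable dense subset of an open ball
$U\subset\R^d$. Then, almost surely, each of $\sup_{x\in D}u(t\,,x)$ and
$\inf_{x\in D}u(t\,,x)$ is either infinite or a zero of $\sigma$.
\end{theorem}

Here is the idea. During the last $h$ units of time before $t$, we add to the
noise a drift that is concentrated near a point $z$. This moves $u(t\,,z)$ from a
value $a$ to $a+\theta\sigma(a)+O(\theta^2)$, where $\theta$ is a small fixed
number. If $z$ is chosen at random, then \eqref{cond:rough} implies that the law
of the noise hardly changes. Therefore the original solution already takes such
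values. Taking $a$ near a finite supremum, we get a contradiction unless
$\sigma$ vanishes there.

The ingredients have well-known precedents. The second moment of an averaged
likelihood ratio is the standard tool for showing that a randomly placed signal
cannot be detected \cite{ABDL,IS}, and the same computation occurs in Kahane's
multiplicative chaos \cite{Kahane}. Girsanov's theorem has been used to steer
stochastic heat equations for other purposes; see, for instance, \cite{AJM} and
\cite[Lemma 4.1]{Drift}. The passage from a small oscillation at every point to
an infinite one is the idea behind Belyaev's dichotomy for Gaussian processes
\cite{Belyaev,IN}. Finally, as in \cite{CHKK}, our $f$ is a mixture of heat
kernels.

We end the Introduction with notation and the two facts from stochastic calculus
that we need. Let $\{\mathcal F_r\}_{r\ge0}$ be the augmented filtration of the
noise. For predictable random fields $\Phi$ and $\Psi$, set
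\[
  I(\Phi):=\int_{\R_+\times\R^d}\Phi\,\d\eta,\qquad
  \langle\Phi\,,\Psi\rangle:=\int_0^\infty\d r\iint
  \Phi(r\,,w)\Psi(r\,,w')f(w-w')\,\d w\,\d w'.
\]
If $\E\langle|\Phi|\,,|\Phi|\rangle<\infty$, then $I(\Phi)$ is the terminal value
of the continuous $L^2$ martingale $r\mapsto I(\Phi\mathbf 1_{[0,r]})$, and the
total covariation of two such martingales is $\langle\Phi\,,\Psi\rangle$; see
\cite{Dalang,Walsh}. If, in addition, $\Psi\ge0$ is non random with
$\langle\Psi\,,\Psi\rangle<\infty$, and $\lambda\in\R$, then
\[
  \d\widetilde\P:=\exp\left\{\lambda I(\Psi)
  -\tfrac12\lambda^2\langle\Psi\,,\Psi\rangle\right\}\d\P
\]
defines a probability measure. By Girsanov's theorem
\cite[Chapter VIII, \S1]{RY}, $I(\Phi)-\lambda\langle\Phi\,,\Psi\rangle$ is the
terminal value of a continuous local $\widetilde\P$-martingale that starts at
zero and has total quadratic variation $\langle\Phi\,,\Phi\rangle$. In
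particular,
\begin{equation}\label{Girsanov}
  \widetilde\E\left(|I(\Phi)-\lambda\langle\Phi\,,\Psi\rangle|^2\right)
  \le\widetilde\E\langle\Phi\,,\Phi\rangle.
\end{equation}
In this notation, a solution of \eqref{SHE} is a predictable random field such
that, a.s.\ for each $(s\,,y)$,
\begin{equation}\label{mild}
  u(s\,,y)=1+I(\sigma(u)g_{s,y}),\qquad\text{where }
  g_{s,y}(r\,,w):=p_{s-r}(w-y)\mathbf 1_{(0,s)}(r).
\end{equation}

\section{A correlation function}

\begin{lemma}\label{lem:f}
For every $d\ge2$, some correlation function on $\R^d$ satisfies both
\eqref{cond:Dalang} and \eqref{cond:rough}.
\end{lemma}

\begin{proof}
Let
\[
  f:=\sum_{n=1}^\infty c_n\,p_{2\e^{-n}},\qquad\text{where }
  c_n:=\begin{cases}
    n^{-2}\e^{-n(d-2)/2}&\text{if $d\ge3$},\\
    n^{-3}&\text{if $d=2$}.
  \end{cases}
\]
The series converges in $L^1(\R^d)$ and at every point other than the origin,
where the value of $f$ is immaterial. Every term is positive and has a positive
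Fourier transform, so $f$ is a correlation function. We compute $V$ from
$(p_{2r}*p_{2\e^{-n}})(0)=[4\pi(r+\e^{-n})]^{-d/2}$. When $d\ge3$,
\[
  V(h)=(4\pi)^{-d/2}\sum_{n=1}^\infty\frac1{n^2}
  \int_0^{h\e^n}\frac{\d v}{(1+v)^{d/2}}.
\]
Hence $V(1)<\infty$, and
$V(\e^{-m})\ge\mathrm{const}\cdot\sum_{n\ge m}n^{-2}\ge\mathrm{const}/m$ for all
integers $m\ge1$. When $d=2$ we have
$4\pi V(h)=\sum_{n\ge1} n^{-3}\log(1+h\e^n)$. Again $V(1)<\infty$, and
$4\pi V(\e^{-m})\ge\sum_{n\ge2m}n^{-3}(n-m)\ge1/(4m)$.
\end{proof}

\begin{remark}
Theorem \ref{th:sup} also applies to the correlation functions of \cite{CHKK}.
These are probability densities on $\R^3$ that satisfy \eqref{cond:Dalang} and
are comparable to $\|x\|^{-2}[\log(1/\|x\|)]^{-\alpha}$ near the origin, with
$1<\alpha<2$. Integration over $\sqrt r\le\|x\|\le2\sqrt r$ gives
$(p_{2r}*f)(0)\ge\mathrm{const}\cdot r^{-1}[\log(1/r)]^{-\alpha}$ for small $r$,
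and \eqref{cond:rough} follows.
\end{remark}

\section{Two preliminary estimates}

In the rest of the paper, $f$ is any correlation function that satisfies
\eqref{cond:Dalang} and \eqref{cond:rough}.

\subsection{Continuity in mean square}

The first lemma is a part of Dalang's theory \cite{Dalang}. For bounded $\sigma$
it has a quick proof, which we include.

\begin{lemma}\label{lem:cont}
The map $(s\,,y)\mapsto u(s\,,y)$ is continuous into $L^2(\P)$, and
$\E(|u(s\,,y)-1|^2)\le K^2V(s)$.
\end{lemma}

\begin{proof}
The bound follows from \eqref{mild}, because $f\ge0$ and
$\langle g_{s,y}\,,g_{s,y}\rangle=V(s)$. Now let $g:=g_{s,y}$, $g':=g_{s',y'}$,
and $m:=\min(g\,,g')$. Since $\langle m\,,g-m\rangle\ge0$, we have
$\langle g-m\,,g-m\rangle\le V(s)-\langle m\,,m\rangle$, and likewise for $g'$.
Writing $g-g'=(g-m)-(g'-m)$, we obtain
\[
  \E\left(|u(s\,,y)-u(s',y')|^2\right)
  \le2K^2\left[V(s)+V(s')-2\langle m\,,m\rangle\right].
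\]
As $(s',y')\to(s\,,y)$, we have $V(s')\to V(s)$, and
$\langle m\,,m\rangle\to V(s)$ by dominated convergence.
\end{proof}

\subsection{A drift at a random location}\label{sec:drift}

By \eqref{cond:rough}, there are a constant $c>0$ and a sequence of values
$h\downarrow0$ along which $V(h)\ge c/\log(1/h)$. Fix
$(t\,,x)\in(0\,,\infty)\times\R^d$ and a real number $\theta$ with
$\theta^2\le c/4$. From now on $h<\min(t\,,1)$ belongs to this sequence, and
limits in $h$ are taken along it. Set
\[
  \lambda:=\frac{\theta}{V(h)}\qquad\text{and}\qquad
  \delta_h:=\frac{\|f\|_{L^1}\sqrt h}{V(h)}.
\]
Our choices guarantee that
\begin{equation}\label{delta}
  \delta_h\le\delta_h\,\e^{\theta^2/V(h)}
  \le c^{-1}\|f\|_{L^1}\,h^{1/4}\log(1/h)\to0.
\end{equation}
Let $B_h:=B(x\,,\rho_h)$ be the ball about $x$ that has volume $\sqrt h$. For
$s\in(t-h\,,t]$ and $y\in\R^d$, let
\[
  G_{s,y}(r\,,w):=p_{s-r}(w-y)\mathbf 1_{(t-h,s)}(r)
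\]
be the part of $g_{s,y}$ that comes after time $t-h$. By the semigroup property,
\begin{equation}\label{GG}
  \langle G_{s,y}\,,G_{s,y'}\rangle=\int_0^{s-t+h}(p_{2r}*f)(y-y')\,\d r.
\end{equation}
In particular $\langle G_{s,y}\,,G_{s,y}\rangle\le V(h)$, with equality when
$s=t$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
  0\le\langle G_{s,y}\,,G_{t,z}\rangle\le V(h)
  \qquad\text{for all $s\in(t-h\,,t]$ and $y,z\in\R^d$}.
\end{equation}
For every $z\in\R^d$, define a probability measure $\P_z$, with expectation
$\E_z$, by
\[
  \frac{\d\P_z}{\d\P}:=W_z:=
  \exp\left\{\lambda I(G_{t,z})-\tfrac12\lambda^2V(h)\right\}.
\]
Since $W_z$ is independent of $\mathcal F_{t-h}$, the measures $\P_z$ and $\P$
agree on $\mathcal F_{t-h}$. The next lemma shows that an event which is unlikely
under all of the $\P_z$, $z\in B_h$, is unlikely under $\P$.

\begin{lemma}\label{lem:average}
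For every event $A$,
\[
  \P(A)\le\sup_{z\in B_h}\P_z(A)+\left(\delta_h\,\e^{\theta^2/V(h)}\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $C(z-z'):=\langle G_{t,z}\,,G_{t,z'}\rangle$. By \eqref{GG} and \eqref{CS},
$C$ is continuous, $0\le C\le V(h)$, and $\int_{\R^d}C=h\|f\|_{L^1}$. The
variables $I(G_{t,z})$ are jointly Gaussian with covariance $C$. Therefore,
\[
  \Cov(W_z\,,W_{z'})=\e^{\lambda^2C(z-z')}-1
  \le\frac{C(z-z')}{V(h)}\,\e^{\theta^2/V(h)},
\]
where the inequality holds because $v\mapsto\exp(\lambda^2v)-1$ is convex on
$[0\,,V(h)]$ and vanishes at $0$. The identity shows that $z\mapsto W_z$ is
continuous in $L^2(\P)$, so we may form the average
$\overline W:=h^{-1/2}\int_{B_h}W_z\,\d z$. It has mean one, and
\[
  \Var(\overline W)=\frac1h\int_{B_h}\int_{B_h}\Cov(W_z\,,W_{z'})\,\d z\,\d z'
  \le\frac1h\cdot\sqrt h\cdot\frac{h\|f\|_{L^1}}{V(h)}\,\e^{\theta^2/V(h)}
  =\delta_h\,\e^{\theta^2/V(h)}.
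\]
Finally, $\P(A)\le\E(\overline W\mathbf 1_A)+\E|\overline W-1|$, and
$\E(\overline W\mathbf 1_A)$ is the average of $\P_z(A)$ over $z\in B_h$.
\end{proof}

\section{The effect of the drift}

We keep the notation of \S\ref{sec:drift}, and write $a_h:=u(t-h\,,x)$.

\begin{proposition}\label{pr:shift}
For every $\varepsilon>0$,
\[
  \lim_{h\to0}\ \sup_{z\in B_h}\P_z\left\{
  |u(t\,,z)-a_h-\theta\sigma(a_h)|>KL\theta^2+\varepsilon\right\}=0.
\]
\end{proposition}

\begin{proof}
Fix $z\in B_h$. For $s\in(t-h\,,t]$ and $y\in\R^d$, define $\xi(s\,,y)$ by
\begin{equation}\label{xi}
  u(s\,,y)=a_h+\lambda\langle\sigma(u)G_{s,y}\,,G_{t,z}\rangle+\xi(s\,,y).
\end{equation}
The middle term is the contribution of the drift, and $\xi$ will turn out to be
negligible under $\P_z$.

\medskip\noindent\textbf{Step 1. A pathwise bound.}
By \eqref{CS}, the middle term of \eqref{xi} is at most
$K|\lambda|V(h)=K|\theta|$ in absolute value. Hence,
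\begin{equation}\label{crude}
  |\sigma(u(s\,,y))-\sigma(a_h)|\le KL|\theta|+L|\xi(s\,,y)|.
\end{equation}
When $(s\,,y)=(t\,,z)$, that term equals $\theta\int\sigma(u)\,\d\mu$, where
\[
  \mu(\d s\,\d y):=\frac{p_{t-s}(y-z)\,(p_{t-s}*f)(y-z)}{V(h)}\,\d s\,\d y
\]
is a probability measure on $(t-h\,,t)\times\R^d$. We integrate \eqref{crude}
against $\mu$ to find that
\begin{equation}\label{R}
  |u(t\,,z)-a_h-\theta\sigma(a_h)|\le KL\theta^2+R,
  \qquad\text{where }R:=|\xi(t\,,z)|+L|\theta|\int|\xi|\,\d\mu.
\end{equation}
By Markov's inequality, it is enough to show that $\E_zR\to0$ uniformly in
$z\in B_h$.

\medskip\noindent\textbf{Step 2. The size of $\xi$.}
By \eqref{mild},
$u(s\,,y)=\E[u(s\,,y)\mid\mathcal F_{t-h}]+I(\sigma(u)G_{s,y})$. Consequently,
\[
  \xi(s\,,y)=\E\left[u(s\,,y)-a_h\mid\mathcal F_{t-h}\right]
  +\Big(I(\sigma(u)G_{s,y})
  -\lambda\langle\sigma(u)G_{s,y}\,,G_{t,z}\rangle\Big)\quad\text{a.s.}
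\]
The first summand is $\mathcal F_{t-h}$-measurable, so it has the same law under
$\P_z$ as under $\P$. By \eqref{Girsanov}, the second has mean square at most
$K^2V(h)$ under $\P_z$. Thus,
\begin{equation}\label{xi:bound}
  \E_z|\xi(s\,,y)|\le\E|u(s\,,y)-u(t-h\,,x)|+K\sqrt{V(h)}.
\end{equation}
The right-hand side does not involve $z$. By Lemma \ref{lem:cont}, it never
exceeds $3K\sqrt{V(t)}$, and its supremum $\omega_h$ over $s\in(t-h\,,t]$ and
$y\in B(x\,,2\rho_h)$ tends to zero with $h$.

\medskip\noindent\textbf{Step 3. Conclusion.}
Each $p_r$ is a radially decreasing probability density, and a ball of radius
$\rho_h$ has volume $\sqrt h$. Hence $p_r(w)\le h^{-1/2}$ whenever
$\|w\|\ge\rho_h$, and so
\[
  \mu\{(s\,,y):\|y-z\|\ge\rho_h\}
  \le\frac{h^{-1/2}\cdot h\|f\|_{L^1}}{V(h)}=\delta_h.
\]
All other $y$ lie in $B(x\,,2\rho_h)$. Therefore, \eqref{xi:bound} yields
\[
  \E_zR\le(1+L|\theta|)\,\omega_h+3KL|\theta|\sqrt{V(t)}\,\delta_h,
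\]
which does not depend on $z\in B_h$ and tends to zero by \eqref{delta}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:sup}}

\begin{proof}[Proof of Theorem \ref{th:sup}]
Let $S:=\sup_{y\in D}u(t\,,y)$. By Lemma \ref{lem:cont}, for each fixed $z\in U$
the variable $u(t\,,z)$ is an almost sure limit of values of $u(t)$ on $D$. Hence
$u(t\,,z)\le S$ almost surely under $\P$, and then also under $\P_z$.

Fix $x\in D$, $\varepsilon>0$, and $\theta$ with $\theta^2\le c/4$, and consider
the events
\[
  A_h:=\left\{S<a_h+\theta\sigma(a_h)-KL\theta^2-\varepsilon\right\}.
\]
We have $B_h\subset U$ for small $h$, so Proposition \ref{pr:shift} gives
$\sup_{z\in B_h}\P_z(A_h)\to0$. By Lemma \ref{lem:average} and \eqref{delta},
$\P(A_h)\to0$. Since $a_h\to u(t\,,x)$ in probability and $\varepsilon$ is
arbitrary,
\begin{equation}\label{key}
  S\ge u(t\,,x)+\theta\sigma(u(t\,,x))-KL\theta^2\qquad\text{a.s.}
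\end{equation}

Off a single null set, \eqref{key} holds for all $x\in D$ and all rational
$\theta$ with $\theta^2\le c/4$. Consider an outcome off that null set for which
$S<\infty$, and choose $x_n\in D$ such that $u(t\,,x_n)\to S$. In the limit,
\eqref{key} becomes
\[
  \theta\sigma(S)\le KL\theta^2.
\]
Divide by $|\theta|$ and let $\theta\to0$ from each side to see that
$\sigma(S)=0$.

The claim about the infimum follows by applying this to $2-u$, which solves
\eqref{SHE} with the coefficient $v\mapsto-\sigma(2-v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $f$ from Lemma \ref{lem:f} and fix $(t\,,x)$. Almost surely, the conclusion
of Theorem \ref{th:sup} holds for all of the sets
$D_n:=(x+\Q^d)\cap B(x\,,1/n)$, $n\ge1$. Suppose that it does, and that
$\Osc_{u(t)}(x)<\infty$. Then $u(t)$ is bounded on some $D_n$, so its infimum and
supremum over $D_n$ are both zeros of $\sigma$. In case (ii) this is impossible.
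In case (i) both are $0$, and then $u(t\,,x)=0$ because $x\in D_n$. The
conditioning in (i) is legitimate, since $\E u(t\,,x)=1$ implies that
$\P\{u(t\,,x)\ne0\}>0$.
\end{proof}

\begin{remark}
The last argument looks at only countably many values of $u$. It therefore
applies to every modification of $u$, including the separable one used in
\cite{CHKK}. In case (ii), Theorem \ref{th:sup} can be applied to all rational
times and rational balls at once. It shows that, with probability one, $u$ is
unbounded above and below on every nonempty open subset of
$(0\,,\infty)\times\R^d$. We make no claim about the conjectures of \cite{CHKK},
which concern all times simultaneously.
\end{remark}

\begin{remark}
The term $KL\theta^2$ in Proposition \ref{pr:shift} cannot be dropped. Indeed,
$u\ge0$ when $\sigma(0)=0$ \cite{CH}, whereas every $\theta\in\R$ is admissible
for the correlation functions of \cite{CHKK}. So the linear approximation fails
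at large amplitudes, which is why we use it only for small $\theta$. This point
bears on the arXiv version of \cite{CHKK}. Step 4 in the proof of its Proposition
5.1 records a factor $k$ in a squared $L^k(\P)$ norm where the preceding
estimates appear to give $k^2$, and the resulting sub-Gaussian bound is then used
at large amplitudes. We have not compared this with the journal version. Nothing
above depends on that proposition.
\end{remark}

\end{document}
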